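\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\g{\boldsymbol}
\def\ci{\perp\!\!\!\perp}
\newcommand{\dd}{\,\mathrm d}

\title{Factorization of Extremal Graphical Models by Node Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extremal graphical models describe sparse dependence between the largest values of a random vector. Their basic structure theorem, due to Engelke and Hitz, says that for a multivariate Pareto distribution on a decomposable graph the pairwise Markov property, the global Markov property and the factorization of the density are equivalent, and that the graph must be connected. We give a short, self-contained proof that integrates out one node at a time. Each step produces one factor of the density and one edge of a spanning tree. The argument uses neither the classical Hammersley--Clifford theorem nor the graphoid axioms, and it does not need the density to be continuous.
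\end{abstract}

\section{Introduction}\label{sec:intro}

The risk that several rivers flood together, or that several assets crash on the same day, is governed by the joint tail of a random vector. Multivariate Pareto distributions are the limit models for such threshold exceedances \citep{roo2006}, and in high dimensions they are hard to use without some sparse structure. Classical graphical models do not supply this structure directly. A multivariate Pareto vector $\g Y$ is not supported on a product space, and the density $\lambda$ of its exponent measure has infinite mass.

\citet{eh2020} resolved this by imposing the Markov properties on the vectors $\g Y^k$ obtained by conditioning $\g Y$ on $\{Y_k>1\}$. Their main result, Theorem~1 of that paper, shows that on a decomposable graph these properties are equivalent to the factorization of $\lambda$ into its marginals on cliques and separators, and that the graph is then connected. Their proof first applies the classical Hammersley--Clifford theorem, which rests on M\"obius inversion, to each $\g Y^k$. The resulting factors are not all homogeneous. An induction therefore factorizes the density a second time, with a new conditioning node and a new scaling argument for each clique. Connectedness is proved separately.

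In this note we obtain the factorization directly from the pairwise property. That property says that $\lambda$ splits into two factors at every missing edge. The functions that split in this way form a multiplicative group, which contains every positive function of a complete set of nodes. Integrating out a node whose neighbours form a complete set divides $\lambda$ by such a function, so the marginal stays in the group and the step can be repeated. The divisors multiply to the desired formula. Moreover, a node can only be integrated out if it still has a neighbour, because $\lambda$ has infinite mass, and this gives connectedness. The vectors $\g Y^k$ are set aside before the induction starts, and the global Markov property comes out as a consequence.

Several earlier works are close to ours. \citet{hitz2016} prove a Hammersley--Clifford theorem for limits of densities. \citet{hen2022} describe the factorization as a recursive application of the two-set factorization in Proposition~1 of \citet{eh2020}. \citet[Theorem~6.4]{eis2022} show that the global Markov property is equivalent to a factorization for a much wider class of infinite measures. They also verify the graphoid axioms for positive continuous homogeneous densities, so that the pairwise property implies the global one by the theorem of \citet{pearl1987}. \citet{bai2026} express their notion of conditional independence through Poisson processes. Products of conditional exponent measure densities, like the one we obtain on the way, appear for directed graphs in \citet{eng2024} and \citet{egr2025}.

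Our ingredients are classical. Elimination of nodes with complete neighbourhoods goes back to \citet{dirac1961} and \citet{ful1965}, and it is standard in probability calculations on graphs \citep{lau1988,lau1996}. The use of the conditional density of a single node is familiar from \citet{besag1974}. The scaling step in Lemma~\ref{lem:split} is adapted from Proposition~1 of \citet{eh2020}, and the easy implication from factorization to the Markov properties is proved as in their paper. What we add is to run the elimination on the pairwise property of $\lambda$ itself, so that one induction does all the remaining work.

Section~\ref{sec:background} collects definitions. Section~\ref{sec:CI} restates the pairwise Markov property in terms of $\lambda$, and Section~\ref{sec:main} contains the theorem and the elimination step. The proofs are in Appendix~\ref{app:proofs}. Appendix~\ref{app:cont} comments on the continuity assumption and is not needed for them.

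\section{Background}\label{sec:background}

\subsection{Notation}

Let $V=\{1,\dots,d\}$ with $d\geq 2$, and let $\mathcal O=(0,\infty)^d$. For $I\subset V$ we put $\g y_I=(y_i)_{i\in I}$ and $\g y_{\setminus I}=\g y_{V\setminus I}$, and we omit braces around single nodes. A function of $\g y_I$ is also regarded as a function on $\mathcal O$. All functions are measurable, and relations between them hold Lebesgue almost everywhere unless stated otherwise. A function is \emph{positive} if its values lie in $(0,\infty)$. It is \emph{free of} $y_j$ if it equals a function that does not depend on $y_j$. We need the following observation.
\begin{itemize}
\item[(F)] A positive function on $\mathcal O$ that is free of $y_j$ for each $j\in J$ is a function of $\g y_{\setminus J}$.
\end{itemize}
Indeed, it is unchanged by averaging over $y_j\in(1,2)$ for any one $j\in J$, and hence by performing all these averages in turn.

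\subsection{Multivariate Pareto distributions}\label{sec:mpd}

Throughout, $\lambda$ is a positive function on $\mathcal O$ such that
\begin{equation}\label{eq:hom}
\lambda(t\g y)=t^{-(d+1)}\lambda(\g y)\quad\text{for all } t>0,\ \g y\in\mathcal O,
\qquad\quad \int_{\{y_k>1\}}\lambda(\g y)\dd\g y=1\quad\text{for all } k\in V.
\end{equation}
It is the density of an exponent measure $\Lambda$. Let $\mathcal L=\{\g y\in[0,\infty)^d:\|\g y\|_\infty>1\}$, and write $\Lambda(\g 1)$ for the mass of $\mathcal L$. The associated multivariate Pareto vector $\g Y$ has density $f_{\g Y}=\lambda/\Lambda(\g 1)$ on $\mathcal L$. By~\eqref{eq:hom}, the vector $\g Y^k$, that is, $\g Y$ given $Y_k>1$, has density $\lambda$ on the product space $\mathcal L^k=\{\g y\in\mathcal O:y_k>1\}$.

The marginals of $\lambda$ are
\[
\lambda_I(\g y_I)=\int_{(0,\infty)^{d-|I|}}\lambda(\g y)\dd\g y_{\setminus I},\qquad I\subset V.
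\]
A change of variables shows that $\lambda_I$ is homogeneous of order $-(|I|+1)$ for $I\neq\emptyset$. Since $\{y_k>t\}$ has mass $1/t$ for all $k\in V$ and $t>0$, Tonelli's theorem gives
\begin{equation}\label{eq:finite}
0<\lambda_I<\infty\quad\text{if } I\neq\emptyset,\qquad\qquad \lambda_\emptyset=\infty.
\end{equation}

\subsection{Graphical models}\label{sec:gm}

Let $\g X$ have a positive density $f$ on a product space, with marginal densities $f_I$, and let $(A,B,C)$ be a partition of $V$, where $B$ may be empty. The conditional independence $\g X_A\ci\g X_C\mid\g X_B$ means that
\begin{equation}\label{eq:ci}
f/f_{B\cup C}=f_{A\cup B}/f_B .
\end{equation}
It holds whenever $f=g(\g x_{A\cup B})\,h(\g x_{B\cup C})$, since both sides of~\eqref{eq:ci} then equal $g/\!\int g\dd\g x_A$.

Let $\mathcal G=(V,E)$ be an undirected graph. The vector $\g X$ has the \emph{pairwise Markov property} if $X_i\ci X_j\mid\g X_{\setminus\{i,j\}}$ for all distinct non-adjacent $i,j$. It has the \emph{global Markov property} if $\g X_A\ci\g X_C\mid\g X_B$ for all disjoint $A,B,C$ such that every path from $A$ to $C$ meets $B$. For the latter it suffices to consider \emph{separating partitions}, that is, partitions $(A,B,C)$ of $V$ with $A,C\neq\emptyset$ and no edge between $A$ and $C$. To see this, add to $A$ all nodes that can be reached from it without meeting $B$, add the other nodes outside $B$ to $C$, and recall that conditional independence passes to subvectors.

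A set of nodes is \emph{complete} if any two of them are adjacent, and a \emph{clique} is a maximal complete set. The graph is \emph{decomposable} if and only if its cliques can be listed as $C_1,\dots,C_m$ in such a way that
\begin{equation}\label{eq:rip}
D_l:=C_l\cap(C_1\cup\dots\cup C_{l-1})\ \text{ is contained in one of } C_1,\dots,C_{l-1},\qquad l=2,\dots,m;
\end{equation}
see \citet[Chapter~2]{lau1996}. The sets $D_2,\dots,D_m$ are the \emph{separators}, and we put $D_1=\emptyset$. We do not assume that $\mathcal G$ is connected.

\section{Pairwise conditional independence for threshold exceedances}\label{sec:CI}

Following \citet{eh2020}, we say that $\g Y$ has the pairwise or the global Markov property on $\mathcal G$ if each of $\g Y^1,\dots,\g Y^d$ has it. The next definition gives a form of the pairwise property that involves no conditioning event.

\begin{definition}
The class $\mathcal M$ consists of the positive functions $\mu$ on $\mathcal O$ with the following property. For any distinct non-adjacent nodes $i,j$ of $\mathcal G$, there are positive functions $g$, free of $y_j$, and $h$, free of $y_i$, such that $\mu=gh$.
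\end{definition}

A complete set cannot contain both of two non-adjacent nodes. The following is thus immediate.
\begin{itemize}
\item[(M)] The class $\mathcal M$ is closed under products and quotients, and it contains every positive function of $\g y_K$ if $K$ is complete.
\end{itemize}

\begin{lemma}\label{lem:split}
If $\g Y$ has the pairwise Markov property on $\mathcal G$, then $\lambda\in\mathcal M$.
\end{lemma}

\section{Factorization on decomposable graphs}\label{sec:main}

We can now state the theorem of \citet{eh2020}. Apart from its last sentence, it makes no assumption of continuity.

\begin{theorem}\label{thm:main}
Let $\g Y$ be a multivariate Pareto vector whose exponent measure has a positive density $\lambda$ on $\mathcal O$. For a decomposable graph $\mathcal G$ with cliques and separators as in~\eqref{eq:rip}, these three statements are equivalent.
\begin{enumerate}
\item[(i)] $\g Y$ has the pairwise Markov property on $\mathcal G$.
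\item[(ii)] $\g Y$ has the global Markov property on $\mathcal G$.
\item[(iii)] For almost all $\g y\in\mathcal L$,
\begin{equation}\label{eq:fact}
f_{\g Y}(\g y)=\frac{1}{\Lambda(\g 1)}\,\frac{\prod_{l=1}^m\lambda_{C_l}(\g y_{C_l})}{\prod_{l=2}^m\lambda_{D_l}(\g y_{D_l})}.
\end{equation}
\end{enumerate}
Each of them forces $\mathcal G$ to be connected. For non-empty $I\subset V$, the marginal $\lambda_I$ is positive and homogeneous of order $-(|I|+1)$. If $f_{\g Y}$ is positive and continuous on all of $\mathcal L$, then these marginals are also continuous, and in (iii) equality holds wherever the right-hand side is defined.
\end{theorem}

\begin{remark}
The hypothesis in the last sentence is the one stated in \citet{eh2020}. Models such as the H\"usler--Reiss distribution are positive and continuous only on $\mathcal L\cap\mathcal O$, and the theorem covers them too. Whenever the functions in~\eqref{eq:fact} are continuous on that set, equality almost everywhere is equality at each of its points. Continuity of the marginals is not automatic in this setting; see Appendix~\ref{app:cont}.
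\end{remark}

The proof repeats a single step, which shows that the conditional density of a node involves only its neighbours.

\begin{lemma}\label{lem:elim}
Let $v\in W\subset V$ with $|W|\geq2$, and let $N$ be the set of neighbours of $v$ in $W$. If $\lambda_W\in\mathcal M$, then $N\neq\emptyset$ and
\begin{equation}\label{eq:elim}
\frac{\lambda_W}{\lambda_{W\setminus v}}=\frac{\lambda_{N\cup v}}{\lambda_N}.
\end{equation}
\end{lemma}

If $N$ is complete, then the right-hand side of~\eqref{eq:elim} lies in $\mathcal M$ by~(M). Hence so does $\lambda_{W\setminus v}$, and the lemma can be applied again.

\begin{example}
Let the cliques be $\{1,2,3\}$, $\{2,3,4\}$ and $\{4,5\}$. Removing the nodes $5,4,3,2$ in this order yields
\[
\lambda=\frac{\lambda_{45}}{\lambda_4}\,\lambda_{1234}
=\frac{\lambda_{45}}{\lambda_4}\,\frac{\lambda_{234}}{\lambda_{23}}\,\frac{\lambda_{123}}{\lambda_{12}}\,\frac{\lambda_{12}}{\lambda_1}\,\lambda_1
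=\frac{\lambda_{123}\,\lambda_{234}\,\lambda_{45}}{\lambda_{23}\,\lambda_4}.
\]
\end{example}

The passage from the pairwise to the global property, which the original proof imports, follows for all graphs from the case of two cliques.

\begin{corollary}\label{cor:general}
If $\g Y$ has the pairwise Markov property on an arbitrary undirected graph $\mathcal G$, then it has the global Markov property on $\mathcal G$, and $\mathcal G$ is connected.
\end{corollary}

\section{Discussion}

Each assumption has a clear role in the argument. Positivity on a product space gives (F) and (M), homogeneity gives~\eqref{eq:finite} and Lemma~\ref{lem:split}, and decomposability provides the order in which the nodes are removed. For a positive probability density on a product space, Lemma~\ref{lem:split} needs no scaling, and the same induction proves the classical factorization on decomposable graphs. The marginal on the empty set is then $1$ rather than $\infty$, which explains why disconnected graphs are possible there but not here.

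Our proof does not cover exponent measures with mass on lower-dimensional faces, for which we refer to \citet{str2020} and \citet{eis2022}. Nor does it give a factorization over the cliques of a non-decomposable graph.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Continuity of the marginal densities}\label{app:cont}

The set $\mathcal L$ contains points with zero coordinates, so a positive and continuous density on $\mathcal L$ can be understood in two ways. Theorem~\ref{thm:main} applies to both.

If those points are included, only the complete graph can occur. Indeed, suppose that $\g Y$ has the pairwise Markov property on a graph in which $i$ and $j$ are non-adjacent, and put $B=V\setminus\{i,j\}$. Theorem~\ref{thm:main}, applied to the graph with cliques $V\setminus i$ and $V\setminus j$, shows that $B\neq\emptyset$ and $\lambda\lambda_B=\lambda_{V\setminus i}\lambda_{V\setminus j}$. Take $y_i=y_j=2$ and $\g y_B=t\g 1$, and let $t\to0$. Then $\lambda_B\to\infty$ by homogeneity, while the other three functions have finite positive limits, a contradiction.

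If those points are excluded, the marginals need not be continuous; for probability densities this caveat is noted in \citet[Section~2.1]{eis2022}. For an example with $d=3$, let
\[
\lambda(\g y)=y_1^{-4}\,p(y_2/y_1,\,y_3/y_1),\qquad p(s,t)=\frac{e^{-s-t}}{t+|s-1|},\quad s,t>0.
\]
This function is positive, continuous and homogeneous of order $-4$ on $\mathcal O$. The masses of the sets $\{y_k>1\}$ are the integrals of $p$, $sp$ and $tp$. They are finite, so rescaling the coordinates achieves~\eqref{eq:hom}. But $\lambda_{12}(y_1,y_2)=y_1^{-3}\int_0^\infty p(y_2/y_1,t)\dd t$ tends to infinity as $y_2\to y_1$, and thus has no continuous version. Under this reading, continuity of the marginals has to be assumed if it is wanted.

\subsection{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Fix distinct non-adjacent nodes $i,j$ and put $q=\lambda/\lambda_{V\setminus i}$. On $\mathcal L^j$ the vectors $\g Y^j$ and $\g Y^j_{\setminus i}$ have densities $\lambda$ and $\lambda_{V\setminus i}$. By~\eqref{eq:ci} with $A=\{i\}$ and $C=\{j\}$, the function $q$ is therefore free of $y_j$ on $\{y_j>1\}$. Since $q(\g y)=n\,q(n\g y)$, it is free of $y_j$ on each of the increasing sets $\{y_j>1/n\}$, $n\in\mathbb N$, and hence on $\mathcal O$. Thus $\lambda=q\,\lambda_{V\setminus i}$ is a product of the required form.
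\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Put $q=\lambda_W/\lambda_{W\setminus v}$. For $j\in W\setminus(N\cup v)$, write $\lambda_W=gh$ with $g$ free of $y_j$ and $h$ free of $y_v$. Then $\lambda_{W\setminus v}=h\int g\dd y_v$, so that $q=g/\!\int g\dd y_v$ is free of $y_j$. As $q$ is also free of the coordinates outside $W$, it is a function of $\g y_{N\cup v}$ by~(F). Integrating $\lambda_W=q\,\lambda_{W\setminus v}$ over the coordinates in $W\setminus(N\cup v)$ therefore gives
\[
\lambda_{N\cup v}=q\,\lambda_N .
\]
By~\eqref{eq:finite} the left-hand side is finite, so $N\neq\emptyset$, and~\eqref{eq:elim} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the nodes so that those of $C_1$ come first, then those of $C_2\setminus D_2$, and so on. Write $[v]=\{1,\dots,v\}$, and let $N_v$ be the set of neighbours of $v$ in $[v-1]$. Then
\begin{equation}\label{eq:nbrs}
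N_v=C_l\cap[v-1],\qquad v\in C_l\setminus D_l .
\end{equation}
The inclusion $\supset$ holds because $C_l$ is complete. Conversely, let $u\in N_v$ and let $C_p$ be the first clique containing both $u$ and $v$, so that $p\geq l$. Both nodes lie in $C_1\cup\dots\cup C_l$. If $p>l$, they would lie in $D_p$, and by~\eqref{eq:rip} in an earlier clique. Hence $p=l$ and $u\in C_l$.

\emph{(i) implies (iii) and connectedness.} Lemma~\ref{lem:split} gives $\lambda_{[d]}\in\mathcal M$. If $\lambda_{[v]}\in\mathcal M$ for some $v\geq2$, then Lemma~\ref{lem:elim} yields
\begin{equation}\label{eq:step}
N_v\neq\emptyset,\qquad \frac{\lambda_{[v]}}{\lambda_{[v-1]}}=\frac{\lambda_{N_v\cup v}}{\lambda_{N_v}}.
\end{equation}
The set $N_v\cup v$ is complete by~\eqref{eq:nbrs}, so $\lambda_{[v-1]}\in\mathcal M$ by~(M). Thus~\eqref{eq:step} holds for $v=d,\dots,2$. Every node but the first has an earlier neighbour, so $\mathcal G$ is connected. Multiplying the identities in~\eqref{eq:step}, we obtain
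\[
\lambda=\lambda_1\prod_{v=2}^d\frac{\lambda_{N_v\cup v}}{\lambda_{N_v}}.
\]
By~\eqref{eq:nbrs}, as $v$ runs through $C_l\setminus D_l$, the set $N_v$ starts at $D_l$ and gains the node $v$ at each step, until $N_v\cup v=C_l$. The corresponding factors telescope to $\lambda_{C_l}/\lambda_{D_l}$ for $l\geq2$, and together with $\lambda_1$ to $\lambda_{C_1}$ for $l=1$. This is~\eqref{eq:fact}.

\emph{(iii) implies (ii).} Let $(A,B,C)$ be a separating partition. Cliques and separators are complete, so each of them lies in $A\cup B$ or in $B\cup C$. By~\eqref{eq:fact}, the density $\lambda$ of $\g Y^k$ then has the form $g(\g y_{A\cup B})\,h(\g y_{B\cup C})$ on $\mathcal L^k$. Hence $\g Y^k_A\ci\g Y^k_C\mid\g Y^k_B$ for every $k\in V$.

\emph{(ii) implies (i)}, because $V\setminus\{i,j\}$ separates any two non-adjacent nodes $i$ and $j$.

Positivity and homogeneity of the marginals were noted in Section~\ref{sec:mpd}. Finally, let $f_{\g Y}$ be positive and continuous on $\mathcal L$. By homogeneity, $\lambda$ is then positive and continuous on $[0,\infty)^d\setminus\{\g 0\}$, and by compactness of the unit sphere, $\lambda(\g y)\leq c\|\g y\|_\infty^{-(d+1)}$ for some $c>0$. For $\|\g y_I\|_\infty\geq\varepsilon>0$ this is at most $c\max(\varepsilon,\|\g y_{\setminus I}\|_\infty)^{-(d+1)}$, which is integrable in $\g y_{\setminus I}$. By dominated convergence, $\lambda_I$ is continuous on $[0,\infty)^{|I|}\setminus\{\g 0\}$, and it is clearly positive there. Both sides of~\eqref{eq:fact} are thus continuous where they are defined, so they agree at all such points.
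\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $(A,B,C)$ be a separating partition of $\mathcal G$. The graph with the two cliques $A\cup B$ and $B\cup C$ is decomposable and contains all edges of $\mathcal G$, so $\g Y$ has the pairwise Markov property on it. By Theorem~\ref{thm:main}, $\g Y^k_A\ci\g Y^k_C\mid\g Y^k_B$ for all $k\in V$, and $B\neq\emptyset$. Since no separating partition has $B=\emptyset$, the graph $\mathcal G$ is connected.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem[Bai and Routh(2026)]{bai2026}
Bai, S. and V. Routh (2026). Conditional independence under infinite measures and Poisson point processes. arXiv:2604.01399.

\bibitem[Besag(1974)]{besag1974}
Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Stat. Soc. Ser. B} 36, 192--236.

\bibitem[Dirac(1961)]{dirac1961}
Dirac, G. A. (1961). On rigid circuit graphs. \emph{Abh. Math. Sem. Univ. Hamburg} 25, 71--76.

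\bibitem[Engelke et~al.(2025)]{egr2025}
Engelke, S., N. Gnecco and F. R\"ottger (2025). Extremes of structural causal models. arXiv:2503.06536.

\bibitem[Engelke et~al.(2024)]{eng2024}
Engelke, S., M. Hentschel, M. Lalancette and F. R\"ottger (2024). Graphical models for multivariate extremes. arXiv:2402.02187.

\bibitem[Engelke and Hitz(2020)]{eh2020}
Engelke, S. and A. S. Hitz (2020). Graphical models for extremes (with discussion). \emph{J. R. Stat. Soc. Ser. B} 82, 871--932. arXiv:1812.01734.

\bibitem[Engelke et~al.(2022)]{eis2022}
Engelke, S., J. Ivanovs and K. Strokorb (2022). Graphical models for infinite measures with applications to extremes. arXiv:2211.15769.

\bibitem[Fulkerson and Gross(1965)]{ful1965}
Fulkerson, D. R. and O. A. Gross (1965). Incidence matrices and interval graphs. \emph{Pacific J. Math.} 15, 835--855.

\bibitem[Hentschel et~al.(2022)]{hen2022}
Hentschel, M., S. Engelke and J. Segers (2022). Statistical inference for H\"usler--Reiss graphical models through matrix completions. arXiv:2210.14292.

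\bibitem[Hitz and Evans(2016)]{hitz2016}
Hitz, A. and R. Evans (2016). One-component regular variation and graphical modeling of extremes. \emph{J. Appl. Probab.} 53, 733--746.

\bibitem[Lauritzen(1996)]{lau1996}
Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.

\bibitem[Lauritzen and Spiegelhalter(1988)]{lau1988}
Lauritzen, S. L. and D. J. Spiegelhalter (1988). Local computations with probabilities on graphical structures and their application to expert systems. \emph{J. R. Stat. Soc. Ser. B} 50, 157--224.

\bibitem[Pearl and Paz(1987)]{pearl1987}
Pearl, J. and A. Paz (1987). Graphoids: a graph-based logic for reasoning about relevance relations. In \emph{Advances in Artificial Intelligence II}, 357--363. North-Holland.

\bibitem[Rootz\'en and Tajvidi(2006)]{roo2006}
Rootz\'en, H. and N. Tajvidi (2006). Multivariate generalized Pareto distributions. \emph{Bernoulli} 12, 917--930.

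\bibitem[Strokorb(2020)]{str2020}
Strokorb, K. (2020). Extremal independence old and new. arXiv:2002.07808.

\end{thebibliography}
\end{document}
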